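\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Ab{\mathbb A}
\def\Sb{{\mathbb S}^1}
\def\Ag{\mathcal A}
\def\Bg{\mathcal B}
\def\Dg{\mathcal D_\ast}
\def\Gg{\mathcal G}
\def\Ng{\mathcal N}
\def\Og{\mathcal O}
\def\Wg{\mathcal W}
\def\Bb{{\bf B}}
\def\la{\langle}
\def\ra{\rangle}
\def\ax{\la x\ra}
\def\ay{\la y\ra}
\def\lam{\lambda}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\pa{\partial}
\def\les{\lesssim}

\begin{document}

\title[Wave operators in $\R^2$ with almost critical decay]
{The $L^p$-boundedness of wave operators for two dimensional Schr\"odinger
operators with potentials of almost critical decay}
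\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $1\le p\le\infty$ for which the wave operators of
$-\Delta+V$ are bounded in $L^p(\R^2)$, for every kind of threshold
singularity, assuming only that $\ax^\sigma V\in L^q(\R^2)$ for some $q>1$ and
$\sigma>2-2/q$. This covers $|V(x)|\le C\ax^{-\sigma}$ for all $\sigma>2$.
The theorems of Yajima and of Cheng, Miao and Yao require at least $\sigma>6$
or $\sigma>8$, depending on the singularity. The result is false for
$\sigma=2$. We also prove that the wave operators are of weak type $(1,1)$
for every kind of singularity.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $H_0=-\Delta$ on $\R^2$, $\ax=(1+|x|^2)^{1/2}$, and let $V$ be a real
function such that
\begin{equation}\label{hyp}
\ax^\sigma V\in L^q(\R^2)\quad\text{for some } 1<q\le\infty
\text{ and } \sigma>2-2/q .
\end{equation}
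Then $V\in L^1\cap L^q$, the form sum $H=H_0+V$ is selfadjoint, and the
resolvents of $H$ and $H_0$ differ by a trace class operator. Hence the strong
limits
\[
W_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}
\]
exist and are isometries of $L^2(\R^2)$ onto the absolutely continuous
subspace of $H$ (\cite{Ku}). We call $W_\pm$ bounded in $L^p$ if
$\|W_\pm f\|_p\le C\|f\|_p$ on $L^2\cap L^p$. Since
$F(H)P_{ac}(H)=W_\pm F(H_0)W_\pm^\ast$, such bounds carry estimates for
functions of $H_0$ over to functions of $H$.

The admissible exponents depend on the space
\[
\Ng_\infty=\{u\in L^\infty(\R^2)\colon(-\Delta+V)u=0\}.
\]
By Lemma \ref{reso}, each $u\in\Ng_\infty$ has a limit $c$ at infinity, and
$u(x)=b\cdot x|x|^{-2}+o(|x|^{-1})$ for a constant vector $b$ when $c=0$. We call $u$ an
\emph{$s$-wave resonance} if $c\ne0$, and a \emph{$p$-wave resonance} if $c=0$
and $b\ne0$. The other nonzero elements are the zero energy eigenfunctions.
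$H$ is \emph{regular at zero} if $\Ng_\infty=\{0\}$.

We recall what is known in the plane, writing the hypotheses in the form
$|V(x)|\le C\ax^{-\sigma}$. For other dimensions see \cite{DF,BS,ChMY2} and
their references.

Boundedness for $1<p<\infty$ in the regular case was proved for $\sigma>6$ by
Yajima \cite{Y99} and Jensen and Yajima \cite{JY}. Erdo\u gan, Goldberg and
Green \cite{EGG} treated the cases of only an $s$-wave resonance and of only
eigenfunctions. Yajima \cite{Y22} proved that $W_\pm$ are always bounded for
$1<p\le2$, and are bounded for $2<p<\infty$ exactly when there are no $p$-wave
resonances. He assumed $\ax^2V\in L^{4/3}$ and $\ax^{8+\ep}V\in L^1$, which
amounts to $\sigma>10$.

Cheng, Miao and Yao \cite{ChMY} have recently settled $p=1$ and $p=\infty$ and
reproved the positive part of Yajima's theorem. They assume $\sigma>6$ if $H$
is regular or has only an $s$-wave resonance, and $\sigma>8$ otherwise. Their
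high energy estimate needs $\sigma>7/2$. In the regular case they also prove
the weak type $(1,1)$ estimate, as well as Hardy space and BMO estimates, which
we do not consider here.

We prove that the whole classification holds for $\sigma>2$.

\begin{theorem}\label{main}
Suppose that $V$ satisfies \eqref{hyp}.
\begin{enumerate}
\item $W_\pm$ are of weak type $(1,1)$ and are bounded in $L^p(\R^2)$ for
$1<p\le2$.
\item Let $2<p<\infty$. Then $W_\pm$ are bounded in $L^p(\R^2)$ if and only if
$H$ has no $p$-wave resonances.
\item $W_\pm$ are bounded in $L^1(\R^2)$ if and only if $H$ has an $s$-wave
resonance and no $p$-wave resonances.
\item $W_\pm$ are bounded in $L^\infty(\R^2)$ if and only if the conditions of
{\rm(3)} hold and all zero energy eigenfunctions are integrable.
\end{enumerate}
\end{theorem}

The condition $\ax^2V\in L^{4/3}$ implies \eqref{hyp}, so the second hypothesis
of \cite{Y22} can be dropped. An eigenfunction $u$ is integrable exactly when
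$Vu$ is orthogonal to $x_1x_2$ and $x_1^2-x_2^2$, which is the condition found
in \cite{ChMY}. When $p$-wave resonances are present, the weak type estimate
appears to be new even for $V\in C_0^\infty$.

The number $2-2/q$ in \eqref{hyp} cannot be lowered.

\begin{proposition}\label{sharp}
Let $0<\nu<1$ and $V(x)=(\nu^2|x|^2-2\nu)\ax^{-4}$. Then $(-\Delta+V)u=0$ has no
nonzero solution which is $O(|x|^{-1})$ at infinity, but $W_\pm$ are unbounded
in $L^p(\R^2)$ for $2/\nu<p<\infty$.
\end{proposition}

This potential satisfies $\ax^2V\in L^\infty$, and $\ax^\sigma V\in L^q$
whenever $\sigma<2-2/q$.

We now fix notation and describe the proof. We write $\la f,h\ra=\int fh\,dx$,
without complex conjugation, and $(\ph\otimes\psi)f=\ph\la\psi,f\ra$. The unit
mass at $y$ is $\delta_y$, and $A\les B$ means $A\le CB$. We put
\[
L(r)=1+\max(0,-\log r),\quad\text{so that}\quad L(rs)\le L(r)L(s).
\]
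By H\"older's inequality we may assume $q\le2$ and $\sigma<3-2/q$ in
\eqref{hyp}, and we may fix $0<\ep<1/2$ such that
\begin{equation}\label{V}
\sup_x\int_{\R^2}\ay^\ep(1+|x-y|^{-\ep})|V(y)|\,dy<\infty .
\end{equation}
Throughout, $\gamma=\ep/4$. Let $\hat f(\xi)=(2\pi)^{-1}\int e^{-ix\xi}f\,dx$ and
\[
\Dg=\{f\in\mathcal S(\R^2)\colon\hat f\in C_0^\infty(\R^2\setminus\{0\})\}.
\]
Take $\chi\in C_0^\infty(\R)$ equal to $1$ for $|\lam|\le1/2$ and to $0$ for
$|\lam|\ge1$, and set
\[
\chi_{\le a}(\lam)=\chi(\lam/a),\qquad\chi_{>a}=1-\chi_{\le a},\qquad
\beta_\rho=\chi_{\le2\rho}-\chi_{\le\rho}.
\]
The letter $\rho$ always denotes an integer power of $2$. On $(0,\infty)$ we have
$\sum_\rho\beta_\rho=1$, and $\beta_\rho$ is supported in
$I_\rho=[\rho/2,2\rho]$.

Each $f\in L^2\cap L^p$, $1\le p\le\infty$, is an $L^2$-limit of $f_n\in\Dg$ with
$\|f_n\|_p\les\|f\|_p$: truncate, mollify and apply
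$(\chi_{\le R}\chi_{>1/R})(|D|)$. By Fatou's lemma it therefore suffices to
prove the estimates on $\Dg$. We treat only $W_-$, since
$W_+f=\overline{W_-\bar f}$.

Let $G_0(\lam)=(H_0-\lam^2)^{-1}$ for $\Im\lam>0$, extended to $\lam>0$ by its
boundary values. It is the convolution with
$\Gg_\lam(x)=\frac i4H_0^{(1)}(\lam|x|)$. Let $v=|V|^{1/2}$, let $U=1$ where
$V\ge0$ and $U=-1$ elsewhere, and put $M(\lam)=U+vG_0(\lam)v$. With
\[
\Pi(\lam)f(x)=\frac1{2\pi}\int_{\Sb}e^{i\lam\omega x}\hat f(\lam\omega)d\omega
=\frac1{2\pi}\int_{\R^2}J_0(\lam|x-y|)f(y)dy ,
\]
we define, for a family of operators $T(\lam)$,
\[
\Wg(T)f=\int_0^\infty G_0(\lam)T(\lam)\Pi(\lam)f\,\lam\,d\lam,\qquad
\Wg_\rho(T)=\Wg(\beta_\rho T).
\]
The stationary formula, recalled at the end of section 2, is
\begin{equation}\label{stat}
W_-f=f-\sum_\rho\Omega_\rho f,\qquad\Omega_\rho=\Wg_\rho(vM(\lam)^{-1}v),
\qquad f\in\Dg .
\end{equation}

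Earlier proofs spend decay of $V$ on differentiating $M(\lam)$ in $\lam$ and on
expanding it at $\lam=0$. To avoid the first loss we measure functions of
$\lam\in I_\rho$ in a Wiener algebra with weight $(1+|t|)^{1/2}$. There
$e^{i\lam|x|}$ costs $\la\rho x\ra^{1/2}$, which is exactly cancelled by the
decay of the Hankel function (section 2). This norm is still strong enough to
control $\Wg_\rho$ in $L^1$ and $L^\infty$ (section 3). In section 4 we deduce
that the high energy part is bounded for all $1\le p\le\infty$.

To avoid the second loss, in section 5 we expand to second order only the
action of $M(\lam)$ on the decaying elements $u$ of $\Ng_\infty$. Their own
decay gives $Vu$ the moments which $V$ lacks. The low energy part is thereby
reduced to two explicit singular integrals and operators of finite rank.
Proposition \ref{sharp} is proved in section 6.

Several ideas are taken from earlier work. Writing $\Wg(T)$ as a superposition
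of translates of $\Wg(\delta_0\otimes\delta_0)$, and using vanishing moments
through Taylor's formula, follows \cite{CMY,Y22}. Wiener's theorem was brought
into dispersive and wave operator estimates by Beceanu, Goldberg and Schlag
\cite{BG,B,BS}. The inversion at the threshold uses the lemma of Jensen and
Nenciu \cite{JN}. Formula \eqref{born} for the first Born term is Yajima's
\cite{Y99}. Splitting off from $V$ a fixed potential with the same integral is
an idea of \cite{ChMY}, although our choice of that potential and its treatment
are different.

\section{Preparatory estimates}

For $m(\lam)=\int_\R e^{i\lam t}\mu(t)dt$ and $s=0,\frac12$, let
$\|m\|_{(s)}=\int(1+|t|)^s|\mu(t)|dt$. Both norms are submultiplicative. Since
$(1+|t|)^{1/2}$ is subadditive,
\begin{equation}\label{leib}
\|m_1\cdots m_n\|_{(1/2)}\le\sum_{i}\|m_i\|_{(1/2)}\prod_{j\ne i}\|m_j\|_{(0)} .
\end{equation}

\begin{definition}
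(1) For a function $m$ on $I_\rho$, $|m|_\rho$ is the infimum of
$\|\tilde m\|_{(1/2)}$ over all $\tilde m$ with $\tilde m(\lam)=m(\rho\lam)$ on
$I_1$. We denote by $\Ab_\rho$ the Banach algebra of $m$ with $|m|_\rho<\infty$.

(2) For a function $\eta(\lam,x)$, $\|\eta\|_\rho$ is its norm in
$L^2(\R^2;\Ab_\rho)$.

(3) $\Bg_\rho$ is the set of operator families $A(\lam)=c+A_1(\lam)$, where
$c\in L^\infty(\R^2)$ is a multiplication independent of $\lam$ and $A_1$ has
an integral kernel in $L^2(\R^4;\Ab_\rho)$. The sum of these two norms is
$\|A\|_\rho$.
\end{definition}

By the Schwarz inequality $\Bg_\rho$ is a Banach algebra acting boundedly on
$L^2(\R^2;\Ab_\rho)$. By Plancherel's theorem
$|m|_\rho\les\|m(\rho\,\cdot)\|_{C^2(I_1)}$. The subalgebra $C^2(I_\rho)$ is
dense in $\Ab_\rho$ and its characters are point evaluations. The same is then
true of $\Ab_\rho$, so an element without zeros is invertible (Wiener's lemma).

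Put $L_0=L$ and $L_1(r)=1+1/r$. The power series and the asymptotic expansions
of Bessel functions give, for $\nu=0,1$, $r>0$ and $1/4\le\lam\le4$,
\begin{equation}\label{bessel}
\begin{aligned}
H_\nu^{(1)}(\lam r)&=e^{i\lam r}h(\lam,r),&
|\pa_\lam^kh|&\le C_kL_\nu(r)\la r\ra^{-1/2},\\
J_\nu(\lam r)&=\textstyle\sum_\pm e^{\pm i\lam r}j_\pm(\lam,r),&
|\pa_\lam^kj_\pm|&\le C_k\la r\ra^{-1/2}.
\end{aligned}
\end{equation}
Fix $\tilde\beta\in C_0^\infty((1/4,4))$ equal to $1$ on $I_1$, and let
$w(r)=L(r)\la r\ra^{-1/2}$. Multiplying $m$ by $e^{i\lam r}$ translates $\mu$ by
$r$. Hence
\begin{equation}\label{Gnorm}
\|\tilde\beta(\lam)\Gg_{\rho\lam}(x)\|_{(0)}\les w(\rho|x|),\qquad
|\Gg_\lam(x)|_\rho\le\|\tilde\beta(\lam)\Gg_{\rho\lam}(x)\|_{(1/2)}\les L(\rho|x|).
\end{equation}

With Euler's constant $\gamma_E$, let
\[
g(\lam)=-\frac{\log(\lam/2)+\gamma_E}{2\pi}+\frac i4,\quad
N_0(x)=-\frac{\log|x|}{2\pi},\quad F(x)=\frac{|x|^2(\log|x|-1)}{8\pi},
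\]
so that $-\Delta F=N_0$. Define $E$ and $E_2$ by
\[
\Gg_\lam(x)=g(\lam)+N_0(x)+E(\lam,x),\qquad
E=\lam^2\big(F(x)-\tfrac14g(\lam)|x|^2\big)+E_2 .
\]
Note that $E(\lam,0)=0$. We also write $N_0$ and $E(\lam)$ for the convolution
operators.

\begin{lemma}\label{E}
For $0<s<1$ we have, uniformly in $\rho$, $x$ and $y$,
\begin{align*}
|\nabla E(\lam,x)|_\rho&\les\rho\min(1,(\rho|x|)^s),&
|E(\lam,x-y)-E(\lam,x)|_\rho&\les(\rho|y|)^s,\\
|\nabla^2E(\lam,x)|_\rho&\les\rho^2L(\rho|x|),&
|\nabla^2E_2(\lam,x)|_\rho&\les\rho^2(\rho|x|)^s .
\end{align*}
\end{lemma}

\begin{proof}
$E$ and $E_2$ are functions of $\lam x$, so we may take $\rho=1$. The series of
the Hankel function gives $E_2=z^4(e_1(z^2)+e_2(z^2)\log z)$, where $z=\lam|x|$
and $e_1,e_2$ are entire. Taking $C^2(I_1)$-norms yields the three estimates of
derivatives for $|x|\le1$. For $|x|\ge1$, each $x$-derivative of $\Gg_\lam(x)$
is $e^{i\lam|x|}$ times a function whose $\lam$-derivatives are
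$O(|x|^{-1/2})$. It is therefore bounded in $\Ab_1$, and the remaining terms
are explicit.

The estimate of the difference follows from that of $\nabla E$ if $|y|\le1$.
If $|y|\ge1$, it follows from the boundedness of
$E(\lam,x)-(2\pi)^{-1}\log\ax$ in $\Ab_1$.
\end{proof}

\begin{lemma}\label{inv}
$M(\lam)$ is invertible in $L^2(\R^2)$ for every $\lam>0$, and
$M(\lam)^{-1}\in\Bg_\rho$ for every $\rho$.
\end{lemma}

\begin{proof}
By \eqref{V} and \eqref{Gnorm}, $M\in\Bg_\rho$. In particular $M(\lam)-U$ is
compact, and it is enough to prove injectivity for the first statement.

Let $M(\lam)\zeta=0$, $\psi=v\zeta$ and $u=G_0(\lam)\psi$. Then $u$ is bounded,
$\zeta=-Uvu$, $\psi=-Vu$ and $(-\Delta+V-\lam^2)u=0$. From
$\Im\la\bar\zeta,M(\lam)\zeta\ra=0$ we get $\hat\psi=0$ on $|\xi|=\lam$. Thus
\[
u(x)=\int\big(\Gg_\lam(x-y)-\Gg_\lam(x)e^{-i\lam xy/|x|}\big)\psi(y)dy .
\]
For large $|x|$ the bracket is $O(|x|^{-1/2}\min(1,\ay^2/|x|))$ if
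$|y|\le|x|/2$, and it is $O(L(|x-y|))$ for all $y$. If $|u|\les\ax^{-\alpha}$
with $0\le\alpha\le1$, then \eqref{V} gives
\[
|u(x)|\les\ax^{-(1+\alpha+\ep)/2}+\ax^{-\alpha-\ep}\les\ax^{-\alpha-\ep/2}.
\]
Iteration shows $u\in L^2$, and $u\in H^1$ because $\Delta u\in L^q+L^2$.

We now use the theorem of Koch and Tataru \cite[Theorem 3]{KT}. It implies that
an $H^1(\R^2)$ solution of $(-\Delta+V-\lam^2)u=0$, $\lam>0$, is zero if, for
some $q>1$, the $L^q$-norms of $V$ on the unit lattice squares are in
$\ell^{3/2}$. Under \eqref{hyp} they are in $\ell^1$. Hence $u=0$ and $\zeta=0$.

By density we may write $M=A+\sum_{j=1}^na_j(\lam)e_j\otimes e_j'$ with
$a_j\in\Ab_\rho$, $e_j,e_j'\in L^2(\R^2)$ and $\|A-U\|_\rho<1$. Then $A$ is
invertible in $\Bg_\rho$. The matrix $C=1+(a_j\la e_j',A^{-1}e_k\ra)_{jk}$ has
entries in $\Ab_\rho$, and $\det C$ has no zeros because $M(\lam)$ is
invertible. By Wiener's lemma $C^{-1}$ has entries in $\Ab_\rho$, and
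\[
M^{-1}=A^{-1}-\sum_{j,k}(C^{-1})_{jk}a_kA^{-1}(e_j\otimes e_k')A^{-1}\in\Bg_\rho .
\qedhere
\]
\end{proof}

Formula \eqref{stat} now follows in the usual way (\cite{Ku}). The Abelian
limit expresses $f-W_-f$ as the weak limit of
$\int(H-z^2)^{-1}V\Pi(\lam)f\lam\,d\lam$, where $z^2=\lam^2+i\eta$ and
$\eta\downarrow0$. Here $(H-z^2)^{-1}V=G_0(z)vM(z)^{-1}v$, and $M(z)$ is norm
continuous up to $z>0$. Lemma \ref{inv} allows us to take the limit under the
integral after pairing with a test function.

\section{Integral estimates}

In this section $f$ is a Schwartz function, and $f\in\Dg$ when the integrand
has no compactly supported cutoff in $\lam$. Thus $\lam$ stays in a compact
subset of $(0,\infty)$ and all derivatives of $\Pi(\lam)f$ are bounded. The
superpositions below then converge absolutely in $L^1_{\rm loc}$, which
justifies changing the order of integration.

\begin{lemma}\label{schur}
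Let $\tilde m(\lam)=m(\rho\lam)$ on $I_1$. The integral kernel $k(x,y)$ of
$\Wg_\rho(m\,\delta_0\otimes\delta_0)$ satisfies
\begin{align*}
\int|k(x,y)|dx&\les\|\tilde m\|_{(0)}+\la\rho y\ra^{-1/2}\|\tilde m\|_{(1/2)},\\
\int|k(x,y)|dy&\les L(\rho|x|)\|\tilde m\|_{(0)}+w(\rho|x|)\|\tilde m\|_{(1/2)} .
\end{align*}
The convolution kernel of $(m\beta_\rho)(|D|)$ has $L^1$-norm $\les|m|_\rho$.
\end{lemma}

\begin{proof}
By scaling we take $\rho=1$. For $m=e^{i\lam t}$, $r=|x|$ and $s=|y|$,
\eqref{bessel} and integration by parts give
\[
|k(x,y)|\les w(r)\la s\ra^{-1/2}\sum_\pm\la r\pm s+t\ra^{-2}.
\]
We have $rw(r)\les\la r\ra^{1/2}$ and
$\int_0^\infty\la r\ra^{1/2}\la r+c\ra^{-2}dr\les\la c\ra^{1/2}$. Hence the two
integrals are $\les1+\la s\ra^{-1/2}\la t\ra^{1/2}$ and
$\les L(r)+w(r)\la t\ra^{1/2}$ respectively. Likewise the kernel of
$(m\beta_1)(|D|)$ is $\les\la s\ra^{-1/2}\sum_\pm\la t\pm s\ra^{-2}$, and its
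$L^1$-norm is $\les\la t\ra^{1/2}$. Integrate these bounds against
$|\mu(t)|dt$.
\end{proof}

\begin{definition}
The following are the \emph{elementary distributions of order $s$}:
\begin{align*}
&\delta_y\quad(s=0),&&|y|^{-s}(\delta_y-\delta_0)\quad(0<s\le1),\\
&\pa_l\delta_0\quad(s=1),&&|y|^{-s}(\delta_y-\delta_0+y\cdot\nabla\delta_0)\quad(1<s\le2).
\end{align*}
\end{definition}

\begin{proposition}\label{funda}
Let $\alpha,\alpha'$ be elementary of orders $s,s'$, and let $1\le p<\infty$ and
$s<2/p$. With constants depending only on $s,s',p$,
\begin{gather}
\Big|\int_0^\infty m(\lam)\la\alpha',\Pi(\lam)f\ra\beta_\rho(\lam)\lam\,d\lam\Big|
\les\rho^{s'}|m|_\rho\|f\|_\infty,\label{f1}\\
\|\Wg_\rho(m\,\alpha\otimes\alpha')f\|_p\les\rho^{s+s'}|m|_\rho\|f\|_p .\label{f2}
\end{gather}
\end{proposition}

\begin{proof}
By scaling we take $\rho=1$. For $\lam\in I_1$ we have
$\la\alpha',\Pi(\lam)f\ra=\Pi(\lam)f_1(0)$, where $f_1$ is the convolution of
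$\tilde\beta(|D|)f$ with the reflection of $\alpha'$. Taylor's formula, applied
to the kernel of $\tilde\beta(|D|)$, gives
$\|f_1\|_r+\|f_1\|_\infty\les\|f\|_r$ for $1\le r\le\infty$. The integral in
\eqref{f1} equals $(m\beta_1)(|D|)f_1(0)$, so \eqref{f1} follows from Lemma
\ref{schur}.

Put $K_m=\Wg_1(m\,\delta_0\otimes\delta_0)$. Then
$\|K_mf_1\|_p\les|m|_1\|f\|_p$ by Lemma \ref{schur}: on $|x|\ge1$ use Schur's
test, and on $|x|<1$ use $|K_mf_1(x)|\les L(|x|)|m|_1\|f_1\|_\infty$. The
function in \eqref{f2} is $\alpha\ast K_mf_1$. Let $\Gg_i$ be the kernel of
$(1-\Delta)^{-1}$. Since $\Gg_\lam=\Gg_i+(1+\lam^2)\Gg_i\ast\Gg_\lam$,
\[
\alpha\ast K_mf_1=(\alpha\ast\Gg_i)\cdot(m\beta_1)(|D|)f_1(0)
+(\alpha\ast\Gg_i)\ast K_{(1+\lam^2)m}f_1 .
\]
It remains to show $\|\alpha\ast\Gg_i\|_r\les1$ for $r=1$ and $r=p$. We have
$|\Gg_i|\les L(|x|)e^{-|x|/2}$ and $|\nabla^k\Gg_i|\les|x|^{-k}e^{-|x|/2}$ for
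$k=1,2$. Since $p<2$ when $s\ge1$, this settles $\delta_y$, $\pa_l\delta_0$ and
the differences with $|y|\ge1$. For $|y|<1$, estimate the terms separately on
$|x|\le2|y|$ and use Taylor's formula on $|x|>2|y|$. The Taylor remainder of
order $k=1,2$ then has $L^r$-norm $\les|y|^k+|y|^{2/r}L(|y|)\les|y|^s$.
\end{proof}

\begin{definition}
Let $h=h(\rho)>0$. We write $m\in\Og(h)$ if $|m|_\rho\les h(\rho)$ for all small
$\rho$. A distribution $\ph(\lam)$ belongs to $\Og_s(h)$ if it is a finite sum
of integrals $\int c(\lam,y)\alpha_y\,dy$, in each of which the $\alpha_y$ are
elementary of one order $s'\le s$ and
$\rho^{s'}\int|c(\cdot,y)|_\rho\,dy\les h(\rho)$ for all small $\rho$.
\end{definition}

For example, $\pa_l\delta_0\in\Og_1(\rho)$, and $v\eta\in\Og_0(h)$ if
$\|\eta\|_\rho\les h(\rho)$.

\begin{corollary}\label{rules}
{\rm(1)} Let $m\in\Og(h)$, $\ph\in\Og_s(h_1)$ and $\ph'\in\Og_2(h_2)$, with
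$1\le p<\infty$ and $s<2/p$. For small $\rho$,
\begin{gather*}
\Big|\int_0^\infty m\,\la\ph',\Pi(\lam)f\ra\beta_\rho\,\lam\,d\lam\Big|\les hh_2\|f\|_\infty,\\
\|\Wg_\rho(m\,\ph\otimes\ph')\|_{\Bb(L^p)}\les hh_1h_2 .
\end{gather*}
{\rm(2)} Let $A\in\Bg_\rho$ and $T=vAv$, and let $T1$ be the image of the
constant function $1$. For $1\le p\le\infty$,
\begin{gather*}
\|\Wg_\rho(T)\|_{\Bb(L^p)}\les L(\rho)\|A\|_\rho,\\
\|\Wg_\rho(T-T1\otimes\delta_0)\|_{\Bb(L^p)}\les\rho^{2\gamma}L(\rho)\|A\|_\rho .
\end{gather*}
\end{corollary}

\begin{proof}
Statement (1) follows from Proposition \ref{funda} and Minkowski's inequality.
For (2) write
\[
T=\int c(y)|V(y)|\,\delta_y\otimes\delta_y\,dy
+\iint v(y)A_1(\lam,y,z)v(z)\,\delta_y\otimes\delta_z\,dydz .
\]
Subtracting $T1\otimes\delta_0$ replaces each right factor $\delta_z$ by
$\delta_z-\delta_0$, which is $|z|^{2\gamma}$ times an elementary distribution
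of order $2\gamma$. For $p<\infty$ apply \eqref{f2} and
$\la z\ra^{2\gamma}v\in L^2$. For $p=\infty$ apply \eqref{f1} with the factor
$\Gg_\lam(x-y)$ included in $m$. By \eqref{Gnorm} this costs $L(\rho)L(|x-y|)$,
and \eqref{V} and the Schwarz inequality finish the proof.
\end{proof}

We call $m\in C^\infty((0,\infty))$ a \emph{symbol} if it vanishes for large
$\lam$ and $|m^{(j)}(\lam)|\le C_j\lam^{-j}$ for all $j$. Define
\[
K^0(m)=\Wg(m\,\delta_0\otimes\delta_0),\qquad
K^1_{kl}(m)=\Wg(\lam^{-2}m\,\pa_k\delta_0\otimes\pa_l\delta_0).
\]
The truncations $m_n=m\chi_{>2^{-n}}$ are symbols uniformly in $n$. Put
\[
k_\nu^{(n)}(r,s)=\int_0^\infty H_\nu^{(1)}(\lam r)J_\nu(\lam s)m_n(\lam)\lam\,d\lam .
\]
The integral kernels of $K^0(m_n)$ and $K^1_{kl}(m_n)$ are
\begin{equation}\label{kernels}
\frac i{8\pi}k_0^{(n)}(|x|,|y|)\quad\text{and}\quad
\frac i{8\pi}\frac{x_ky_l}{|x||y|}k_1^{(n)}(|x|,|y|).
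\end{equation}

\begin{proposition}\label{model}
Let $m$ be a symbol.
\begin{enumerate}
\item $K^0(m)$ is bounded in $L^p$ for $1<p<\infty$, and $K^1_{kl}(m)$ for
$1<p<2$. Both are of weak type $(1,1)$.
\item If $\int_0^1|m(\lam)|d\lam/\lam=\infty$, then for $\nu=0,1$ both
\[
\liminf_{s\to\infty}\int_0^\infty|k_\nu^{(n)}(r,s)|\,r\,dr\quad\text{and}\quad
\liminf_{r\to\infty}\int_0^\infty|k_\nu^{(n)}(r,s)|\,s\,ds
\]
tend to infinity with $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\check m_n(t)=\int_0^\infty e^{i\lam t}m_n(\lam)d\lam$. We claim that,
uniformly in $n$,
\begin{equation}\label{cz}
k_\nu^{(n)}(r,s)=\frac{\check m_n(r-s)}{\pi\sqrt{rs}}\,{\bf1}_{\{1/2\le s/r\le2\}}
+O\big(r^{-2}\Psi(s/r)\big),
\end{equation}
where $\Psi(t)=L(|1-t|)$ for $t\le2$ and $\Psi(t)=t^{-2}L_\nu(1/t)$ for $t>2$.

Insert $\sum\beta_\rho=1$. By \eqref{bessel} and integration by parts, the piece
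with $\beta_\rho$ is $\les\rho^2L_\nu(\rho r)\la\rho(r-s)\ra^{-4}$. The sum over
$\rho$ is $O(r^{-2})$ for $r>2s$ and $O(s^{-2}L_\nu(r/s))$ for $s>2r$. Now let
$1/2\le s/r\le2$. For $\rho r\le1$, the pieces of $k_\nu^{(n)}$ and of the main
term are both $O(\rho/r)$, and their sum is $O(r^{-2})$. For $\rho r>1$ and
$\lam\in I_\rho$ the asymptotic expansions give
\[
\lam H_\nu^{(1)}(\lam r)J_\nu(\lam s)
=\frac{e^{i\lam(r-s)}(1+b_1)+e^{i\lam(r+s)}b_2}{\pi\sqrt{rs}},
\]
with $|\pa_\lam^jb_1|\les(\rho r)^{-1}\rho^{-j}$ and
$|\pa_\lam^jb_2|\les\rho^{-j}$. The terms with $b_1$ and $b_2$ contribute
$\les r^{-2}(\la\rho(r-s)\ra^{-4}+(\rho r)^{-3})$. Summing over $\rho>1/r$
proves \eqref{cz}.

(1) For a given $f\in\Dg$ we may replace $m$ by $m_n$ with large $n$. By
\eqref{kernels} it suffices to estimate the operator with kernel $k_\nu^{(n)}$
on $((0,\infty),r\,dr)$, uniformly in $n$.

By Minkowski's inequality the error in \eqref{cz} has norm
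$\les\int_0^\infty\Psi(t)t^{1-2/p}dt$ in $L^p$. This is finite in the stated
ranges. For $p=1$ the part $t\ge1/2$ is still finite. The part $t<1/2$ maps $f$
to a function $O(r^{-2}\|f\|_1)$, so it is of weak type $(1,1)$.

Convolution with $\check m_n$ is a Mikhlin multiplier on $\R$. It is bounded in
$L^p(\R)$ and of weak type $(1,1)$, and $|\check m_n(t)|\les|t|^{-1}$
(\cite{St}). The last bound lets us replace the set $\{1/2\le s/r\le2\}$ in
\eqref{cz} by the union of the rectangles
$\{2^j\le s<2^{j+1},\ 2^{j-1}\le r\le2^{j+2}\}$, $j\in\mathbb Z$. On each
rectangle $r$ and $s$ are comparable to $2^j$, and the $r$-intervals have
bounded overlap. This gives both estimates for the main term.

(2) Restrict the integrals to $1/2\le s/r\le2$. By \eqref{cz} both lower limits
are at least $c\|\check m_n\|_1-C$, with $c>0$ and $C$ independent of $n$. Since
$m_n$ is supported in $(0,\infty)$, Hardy's inequality for the Hardy space on
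$\R$ gives $\int_0^\infty|m_n|d\lam/\lam\les\|\check m_n\|_1$. The left side
tends to infinity.
\end{proof}

\section{High energy estimate}

\begin{theorem}\label{high}
For every $a>0$, $\Omega_{\rm high}=\sum_{\rho>a}\Omega_\rho$ is bounded in
$L^p(\R^2)$ for all $1\le p\le\infty$.
\end{theorem}

Each single $\Omega_\rho$ is bounded by Lemma \ref{inv} and Corollary
\ref{rules} (2). So we need only sum over $\rho\ge\rho_1$ for a large dyadic
$\rho_1$. By \eqref{V} and \eqref{bessel}, the Hilbert--Schmidt norm of
$vG_0(\lam)v$ tends to $0$ as $\lam\to\infty$. Hence for $f\in\Dg$ we have,
pointwise,
\[
\sum_{\rho\ge\rho_1}\Omega_\rho f=\Wg(V)\chi_{>\rho_1}(|D|)f
+\sum_{\rho\ge\rho_1}\sum_{n\ge1}(-1)^n\Wg_\rho\big(V(G_0(\lam)V)^n\big)f .
\]
The theorem thus follows from Propositions \ref{bornn} and \ref{born0}.

\subsection{Estimate of the higher Born terms}

\begin{proposition}\label{bornn}
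For $n\ge1$, $\rho\ge1$ and $1\le p\le\infty$,
\[
\|\Wg_\rho(V(G_0(\lam)V)^n)\|_{\Bb(L^p)}\le(n+1)C^{n+1}\rho^{-n\ep}.
\]
\end{proposition}

\begin{proof}
We have
\[
V(G_0(\lam)V)^n=\int\prod_{j=0}^nV(y_j)\prod_{j=1}^n\Gg_\lam(y_{j-1}-y_j)\;
\delta_{y_0}\otimes\delta_{y_n}\,dy_0\cdots dy_n .
\]
The kernel of $\Wg_\rho(m\,\delta_{y_0}\otimes\delta_{y_n})$ is
$k(x-y_0,x'-y_n)$, with $k$ as in Lemma \ref{schur}. Apply that lemma with
$\tilde m=\prod_j\tilde\beta(\lam)\Gg_{\rho\lam}(y_{j-1}-y_j)$, and use
\eqref{leib} and \eqref{Gnorm}.

The integral of $|k|$ in $x'$ is then at most $C^{n+1}$ times a sum of $n+1$
products over the $n+1$ links of the chain $x,y_0,\dots,y_n$. In each product
one link, of length $r$ say, carries the factor $L(\rho r)$, and every other
link carries $w(\rho r)$. The integral in $x$ has the same bound for the chain
$y_0,\dots,y_n,x'$. Since $w(r)\les r^{-\ep}$ and $\rho\ge1$, \eqref{V} gives
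\[
\sup_x\int w(\rho|x-y|)|V(y)|dy\les\rho^{-\ep},\qquad
\sup_x\int L(\rho|x-y|)|V(y)|dy\les1 .
\]
Integrate in the $y_j$ successively, starting from the end opposite to $x$ or
$x'$, and apply Schur's test.
\end{proof}

\subsection{Estimate of the first Born term}

\begin{proposition}\label{born0}
For every $a>0$, $\Wg(V)\chi_{>a}(|D|)$ is bounded in $L^p(\R^2)$ for
$1\le p\le\infty$.
\end{proposition}

\begin{proof}
First let $Y\in L^1(\R^2)$ with $\hat Y(\xi)=O(\la\xi\ra^{-3})$, and put
$Z_Y(\tau,\omega)=\int_0^\infty\hat Y(s\omega)e^{is\tau}ds$. For $\eta>0$, polar
coordinates give
\[
(H_0-\xi^2-i\eta)^{-1}(Ye^{ix\xi})=\frac1{2\pi}\int_{\Sb}\int_0^\infty
\frac{e^{ix(\xi+s\omega)}\hat Y(s\omega)}{s+2\omega\xi-i\eta/s}\,ds\,d\omega .
\]
Write the reciprocal of the denominator as
$i\int_0^\infty e^{-it(s+2\omega\xi)-t\eta/s}dt$, integrate against
$(2\pi)^{-1}\hat f(\xi)d\xi$, and let $\eta\downarrow0$. By dominated
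convergence,
\begin{equation}\label{born}
\Wg(Y)f(x)=\frac i{2\pi}\int_{\Sb}\int_0^\infty
Z_Y(x\omega-t,\omega)f(x-2t\omega)\,dt\,d\omega,\quad f\in\Dg .
\end{equation}
With $\tau=x\omega-t$, the argument of $f$ is
$x-2(x\omega)\omega+2\tau\omega$. For fixed $\tau$ and $\omega$ this is an
isometry in $x$. Hence
$\|\Wg(Y)f\|_p\les\|Z_Y\|_{L^1(\R\times\Sb)}\|f\|_p$ for $1\le p\le\infty$.

Let $R=D/|D|$ be the vector of Riesz transforms, and suppose $RY\in L^1$. The
Fourier transform of $\frac12(Y+\omega\cdot RY)$ at $s\omega$ is
$\hat Y(s\omega){\bf1}_{s>0}$. So $Z_Y(\tau,\omega)$ is the integral of this
function over the line $x\omega=\tau$, and
\begin{equation}\label{hardy}
\|\Wg(Y)f\|_p\les(\|Y\|_1+\|RY\|_1)\|f\|_p .
\end{equation}
This extends to all $Y$ with $Y,RY\in L^1$ by mollification, because
$Y\mapsto\Wg(Y)f$ is continuous in $L^1$ by \eqref{f2}.

Let $P(x)=\ax^{-3}$, so that $\hat P(\xi)=e^{-|\xi|}$. Write $V=Y+\hat V(0)P$.
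Then $\int Y=0$ and $\ax^\sigma Y\in L^q$. Let $B_k=\{|x|<2^k\}$ and
\[
Y_k={\bf1}_{B_k}\Big(Y-|B_k|^{-1}\int_{B_k}Y\Big)\quad(k\ge0),\qquad Y_{-1}=0 .
\]
The function $Y_k-Y_{k-1}$ has mean zero, is supported in $B_k$, and satisfies
$|B_k|^{1-1/q}\|Y_k-Y_{k-1}\|_q\les2^{-k(\sigma-2+2/q)}$. Thus $Y$ has an atomic
decomposition in the real Hardy space, and $RY\in L^1$ (\cite[Ch.~III]{St}).
By \eqref{hardy} it remains to treat $P$.

Here $Z_P=(1-i\tau)^{-1}$. The substitution $y=x-2t\omega$ in \eqref{born}
shows that $\Wg(P)$ has the kernel $-(2\pi\Phi(x,y))^{-1}$, where
\[
\Phi(x,y)=|x|^2-|y|^2+2i|x-y| .
\]
Let $|h|\le1$ and $\Phi_h=\Phi(x,y+h)$. Since $|\Phi-\Phi_h|\les\ay$,
\[
\Big|\frac1\Phi-\frac1{\Phi_h}\Big|\les
\min\Big(\frac{\ay}{|\Phi\Phi_h|},\frac1{|\Phi|}+\frac1{|\Phi_h|}\Big)
\les\frac{\ay^{1/2}}{|\Phi|^{3/2}}+\frac{\la y+h\ra^{1/2}}{|\Phi_h|^{3/2}} .
\]
We check Schur's test for $\ay^{1/2}|\Phi|^{-3/2}$. If $x-y=t\omega$, then
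$|\Phi|\ge t\la t+2y\omega\ra=t\la t-2x\omega\ra$. For $z\in\R^2$,
\[
\int_{\Sb}\int_0^\infty t^{-1/2}\la t+2z\omega\ra^{-3/2}dt\,d\omega
\les\int_{\Sb}\la z\omega\ra^{-1/2}d\omega\les\la z\ra^{-1/2}.
\]
With $z=y$ this bounds the integral in $x$. For the integral in $y$, use
$\ay^{1/2}\les\ax^{1/2}+t^{1/2}$. The first term is covered by $z=-x$, and the
second gives $\iint\la t-2x\omega\ra^{-3/2}dt\,d\omega\les1$.

Hence, with $\tau_hf=f(\cdot-h)$, the operators $\Wg(P)(1-\tau_h)$ are uniformly
bounded in $L^p$ for $|h|\le1$. By telescoping, their norms are $\les\la h\ra$
for all $h$. Finally, $\chi_{>a}(|D|)=\int\phi(h)(1-\tau_h)dh$, where $\phi$ is
the convolution kernel of $\chi_{\le a}(|D|)$, a Schwartz function.
\end{proof}

\section{Low energy estimate}

We study $\Omega_{\rm low}=\sum_{\rho\le a}\Omega_\rho$ for a sufficiently small
dyadic $a$. All statements about $\lam$ and $\rho$ in this section are for
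small values.

\subsection{Resonances}

\begin{lemma}\label{multipole}
Let $k\ge0$ be an integer, $k<\alpha<k+1$, and suppose that
$\sup_x\int\ay^\alpha L(|x-y|)|\psi(y)|dy<\infty$. Then $N_0\psi$ is locally
bounded and, as $|x|\to\infty$,
\[
N_0\psi(x)=\sum_{|\mu|\le k}\frac{\pa^\mu N_0(x)}{\mu!}\int(-y)^\mu\psi(y)dy
+O(|x|^{-\alpha}\log|x|).
\]
\end{lemma}

\begin{proof}
Local boundedness is clear. For $|y|\le|x|/2$, $N_0(x-y)$ differs from its
Taylor polynomial in $y$ by $O((|y|/|x|)^{k+1})$. For $|y|>|x|/2$, both
$N_0(x-y)$ and the polynomial are $O((|y|/|x|)^\alpha L(|x-y|)\log|x|)$.
\end{proof}

Let $T_0=U+vN_0v$. By \eqref{V}, $T_0-U$ is a Hilbert--Schmidt operator. For
potentials with faster decay the next lemma goes back to \cite{JN}.

\begin{lemma}\label{reso}
{\rm(1)} If $u\in\Ng_\infty$, then $\int Vu=0$ and $u=c-N_0Vu$, where
$c=\lim_{|x|\to\infty}u(x)$. If $c=0$, then
\[
u(x)=-\frac{x}{2\pi|x|^2}\cdot\int yVu\,dy+O(|x|^{-1-\gamma}).
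\]
If also $\int yVu\,dy=0$, then $u(x)=Q(x)|x|^{-4}+O(|x|^{-2-\gamma})$ for a
harmonic quadratic form $Q$. The $u$ with these two properties form $\ker H$.

{\rm(2)} A function $\zeta\in L^2$ satisfies $\la v,\zeta\ra=0$ and
$T_0\zeta=cv$ if and only if $\zeta=Uvu$ for some $u\in\Ng_\infty$ with limit
$c$.
\end{lemma}

\begin{proof}
(1) The function $u+N_0Vu$ is harmonic and $O(\log|x|)$, hence a constant $c$.
Since $u$ is bounded, Lemma \ref{multipole} gives $\int Vu=0$ and $u\to c$.

Let $c=0$. If $|u|\les\ax^{-\alpha}$, then by \eqref{V} Lemma \ref{multipole}
applies to $Vu$ with every positive nonintegral exponent $\le\alpha+\ep$. Each
application improves the decay of $u$ by at least $\gamma$ until a nonzero term
of the expansion is reached. This gives $u=O(|x|^{-1})$, and one more
application gives the first formula. If $\int yVu\,dy=0$, the iteration
continues to $u=O(|x|^{-2})$ and to the second formula. Here $Q=0$ exactly when
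the matrix $(\int y_ky_lVu\,dy)$ is a multiple of the identity.

In this last case $u\in L^2$ and $\Delta u\in L^q$, so $u\in H^1$ and $Hu=0$.
Conversely, let $u\in\ker H$. Then $Vu\in L^r$ for some $r>1$ by Sobolev's
inequality, so $u=(1-\Delta)^{-1}(u-Vu)$ is bounded. As $u\in L^2$, both $c$ and
$\int yVu\,dy$ vanish.

(2) For $\zeta=Uvu$ we have $\la v,\zeta\ra=\int Vu=0$ and
$T_0\zeta=v(u+N_0Vu)=cv$. Conversely, put $u=c-N_0v\zeta$. Lemma
\ref{multipole} applies to $v\zeta$ with $\alpha=\ep/2$, so $u$ is bounded and
tends to $c$. The equation $T_0\zeta=cv$ says that $\zeta=Uvu$. Hence
$\Delta u=v\zeta=Vu$.
\end{proof}

\subsection{Threshold analysis}

We have $M(\lam)=T_0+g(\lam)v\otimes v+vE(\lam)v$. Let $S$ be the orthogonal
projection onto the finite dimensional space
$\{\zeta\colon T_0\zeta=0,\ \la v,\zeta\ra=0\}$. Take a real orthonormal basis
$\zeta_1,\dots,\zeta_n$ of this space, where $n=0$ is allowed. By Lemma
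\ref{reso}, $\zeta_j=Uvu_j$, where $u_1,\dots,u_n$ is a basis of the elements of
$\Ng_\infty$ which vanish at infinity. Put
\[
\psi_j=v\zeta_j=Vu_j,\qquad d_j=\int y\psi_j(y)dy\in\R^2 ,
\]
and let $d$ be the $n\times2$ matrix with rows $d_j$. Then $\int\psi_j=0$,
$N_0\psi_j=-u_j$ and $\ay^{1+\ep}\psi_j\in L^1$. There are no $p$-wave
resonances if and only if $d=0$, and then $\ay^{2+\ep}\psi_j\in L^1$.

\begin{lemma}\label{swave}
The inverse $D_0=(T_0+S+iv\otimes v)^{-1}$ exists. Put
\[
\zeta_0=D_0v,\quad\psi_0=v\zeta_0,\quad\kappa=\int\psi_0,\quad
\theta(\lam)=\frac1{1+(g(\lam)-i)\kappa}.
\]
Then $H$ has an $s$-wave resonance if and only if $\kappa=0$. Moreover
$\Ag(\lam)=(M(\lam)+S)^{-1}$ exists, $\|\Ag\|_\rho\les L(\rho)$, and
\begin{equation}\label{Aest}
\|\Wg_\rho(v\Ag v-\theta\,\psi_0\otimes\delta_0)\|_{\Bb(L^p)}\les\rho^\gamma,
\qquad1\le p\le\infty .
\end{equation}
\end{lemma}

\begin{proof}
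Note that $ST_0=0$ and $Sv=0$. Suppose $(T_0+S+iv\otimes v)\zeta=0$. Pairing
with $\bar\zeta$ and taking the imaginary part gives $\la v,\zeta\ra=0$.
Applying $S$ gives $S\zeta=0$. Then $T_0\zeta=0$, so $\zeta=S\zeta=0$. By the
Fredholm alternative $D_0$ exists, and $D_0-U$ is a Hilbert--Schmidt operator.

We have $S\zeta_0=0$ and $T_0\zeta_0=(1-i\kappa)v$. If $\kappa=0$, Lemma
\ref{reso} (2) gives an $s$-wave resonance. Conversely, if $u\in\Ng_\infty$ has
limit $1$, then $\zeta=(1-S)Uvu$ satisfies $\la v,\zeta\ra=0$ and
$(T_0+S+iv\otimes v)\zeta=v$. Hence $\zeta=\zeta_0$ and $\kappa=0$.

The formula for a rank one perturbation gives
\[
N(\lam):=(T_0+S+g(\lam)v\otimes v)^{-1}=D_0-(g-i)\theta\,\zeta_0\otimes\zeta_0 .
\]
Thus $\|N\|_\rho\les L(\rho)$ and $(vNv)1=\theta\psi_0$. By Lemma \ref{E} and
\eqref{V}, $\|vE(\lam)v\|_\rho\les\rho^{2\gamma}$. The Neumann series in
$\Bg_\rho$ shows that $\Ag$ exists and that
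$\|\Ag-N\|_\rho\les\rho^{2\gamma}L(\rho)^2$. Now apply the first estimate of
Corollary \ref{rules} (2) to $\Ag-N$ and the second to $N$.
\end{proof}

For $1\le j\le n$ let $\eta_j(\lam)=M(\lam)\zeta_j=vE(\lam)\psi_j$. From
$(M+S)\zeta_j=\eta_j+\zeta_j$ we obtain
\begin{equation}\label{phi}
\Ag\zeta_j=\zeta_j-\Ag\eta_j,\qquad
\ph_j(\lam):=v\Ag(\lam)\zeta_j=\psi_j-v\Ag\eta_j .
\end{equation}

\begin{lemma}\label{vectors}
We have $\sup_x|E(\lam)\psi_j(x)|_\rho\les\rho$ and
$\|\eta_j\|_\rho\les\rho^{1+2\gamma}$. For $0<s\le\gamma$,
\[
\ph_j\in\Og_s(\rho^s),\qquad\ph_j+d_j\cdot\nabla\delta_0\in\Og_{1+s}(\rho^{1+s}).
\]
If $d=0$, then $\ph_j\in\Og_2(\rho^2L(\rho)^2)$.
\end{lemma}

\begin{proof}
Since $\int\psi_j=0$,
\[
E(\lam)\psi_j(x)=-\int_{\R^2}\int_0^1y\cdot\nabla E(\lam,x-ty)\psi_j(y)\,dt\,dy .
\]
By Lemma \ref{E} its norm in $\Ab_\rho$ is
$\les\rho\min(1,(\rho\ax)^{2\gamma})$. This proves the first two estimates. If
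$d=0$, we use Taylor's formula of second order instead, together with
\begin{equation}\label{line}
\sup_x\int_0^1L(|x-ty|)dt\les L(|y|).
\end{equation}
This gives $\sup_x|E(\lam)\psi_j(x)|_\rho\les\rho^2L(\rho)$. Hence
$v\Ag\eta_j\in\Og_0(\rho^{1+2\gamma}L(\rho))$ in general, and
$v\Ag\eta_j\in\Og_0(\rho^2L(\rho)^2)$ if $d=0$. The statements on $\ph_j$ now
follow from \eqref{phi} and
\[
\psi_j=\int\psi_j(y)(\delta_y-\delta_0)dy
=-d_j\cdot\nabla\delta_0+\int\psi_j(y)(\delta_y-\delta_0+y\cdot\nabla\delta_0)dy .
\qedhere
\]
\end{proof}

\begin{proposition}\label{Minv}
Let $\Gamma=\frac12dd^T$. There is an $n\times n$ matrix $X(\lam)$, holomorphic
as a function of $1/g(\lam)$ near $0$, such that
\[
vM(\lam)^{-1}v=v\Ag v+\sum_{j,k=1}^nb_{jk}(\lam)\,\ph_j\otimes\ph_k,\qquad
b-\lam^{-2}X\in\Og(\rho^{2\gamma-2}),
\]
and
\begin{equation}\label{GX}
\Gamma X(\lam)d=g(\lam)^{-1}d+O(|g(\lam)|^{-2}).
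\end{equation}
\end{proposition}

\begin{proof}
The lemma of Jensen and Nenciu \cite{JN} states that, if $B=S-S\Ag S$ is
invertible in $SL^2$, then $M^{-1}=\Ag+\Ag SB^{-1}S\Ag$. The operator $\Ag$ is
symmetric for the bilinear pairing, so we must prove the assertions for
$b=B^{-1}$. Using \eqref{phi} twice, we find
\[
B_{jk}=\la\psi_j,E(\lam)\psi_k\ra-\la\eta_j,\Ag\eta_k\ra .
\]
The last term is in $\Og(\rho^{2+2\gamma})$ by Lemma \ref{vectors}. Since
$\psi_j$ and $\psi_k$ both have mean zero,
\[
\la\psi_j,E(\lam)\psi_k\ra=-\int_{\R^4}\int_{[0,1]^2}
x\cdot\nabla^2E(\lam,tx-t'y)\,y\;\psi_j(x)\psi_k(y)\,dt\,dt'dx\,dy .
\]
Insert $\nabla^2E=\lam^2(\nabla^2F-\frac12g\cdot1)+\nabla^2E_2$. The term $E_2$
contributes $\Og(\rho^{2+2\gamma})$ by Lemma \ref{E}. The term $\nabla^2F$
gives an absolutely convergent integral by \eqref{line}. Hence
\begin{gather}
B(\lam)-\lam^2(g(\lam)\Gamma+\Lambda)\in\Og(\rho^{2+2\gamma}),\label{B}\\
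\Lambda_{jk}=\iint\big(F(x-y)-F(x)-F(y)\big)\psi_j(x)\psi_k(y)\,dx\,dy .\notag
\end{gather}

We show that $\Lambda$ is positive definite on $\ker\Gamma=\ker d^T$. For a real
$\xi\in\ker d^T$ let $u=\sum\xi_ju_j$ and $\psi=Vu=\Delta u$. By Lemma
\ref{reso}, $u=O(\ax^{-2})$, so $\ay^{2+\ep}\psi\in L^1$. The function
$z=F\ast\psi$ satisfies $\Delta z=u$. As $\int\psi=0$, we have
$z=O(\ax^{1+\gamma})$ and $\nabla z=O(\ax^\gamma)$. Therefore
\[
\xi\cdot\Lambda\xi=\la\psi,z\ra
=\lim_{R\to\infty}\la u,\Delta(\chi_{\le R}(|x|)z)\ra=\|u\|_2^2 .
\]

In the decomposition $\operatorname{ran}\Gamma\oplus\ker\Gamma$,
\[
g\Gamma+\Lambda=\begin{pmatrix}g&0\\0&1\end{pmatrix}
\begin{pmatrix}\Gamma_{11}+g^{-1}\Lambda_{11}&g^{-1}\Lambda_{12}\\
\Lambda_{21}&\Lambda_{22}\end{pmatrix},
\]
and the second factor is invertible at $g^{-1}=0$. So
$X=(g\Gamma+\Lambda)^{-1}$ is holomorphic in $g^{-1}$ near $0$. In particular
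$X\in\Og(1)$, and the statement on $b$ follows from \eqref{B} by the Neumann
series.

Finally, $X\Gamma=g^{-1}(1-X\Lambda)$ and $\Gamma X=g^{-1}(1-\Lambda X)$, so
$\Gamma X\Gamma=g^{-1}\Gamma+O(|g|^{-2})$. This implies \eqref{GX}, because $d$
and $\Gamma$ have the same range.
\end{proof}

\subsection{Good and bad parts}

Define a symbol $a^0$ and a $2\times2$ matrix of symbols $a^1$ by
\[
a^0=\kappa\,\theta\,\chi_{\le2a},\qquad a^1=d^TXd\,\chi_{\le2a}.
\]
They vanish if $\kappa=0$ and if $d=0$ respectively. Otherwise, by the
definition of $\theta$ and by \eqref{GX}, we have near $\lam=0$
\begin{equation}\label{lower}
|a^0(\lam)|\gtrsim|\log\lam|^{-1}\ \text{ if }\kappa\ne0,\qquad
\|a^1(\lam)\|\gtrsim|\log\lam|^{-1}\ \text{ if }d\ne0 .
\end{equation}

\begin{proposition}\label{finitep}
The operator
\[
\Omega_{\rm low}-K^0(a^0)-\sum_{k,l=1}^2K^1_{kl}(a^1_{kl})
\]
is bounded in $L^p$ for $1\le p<2$. If $d=0$, it is bounded for
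$1\le p<\infty$.
\end{proposition}

\begin{proof}
We apply Corollary \ref{rules} (1) to the terms of Proposition \ref{Minv}. Take
$0<s\le\gamma$ with $s<2/p$, and with $1+s<2/p$ if $p<2$. Since
$\ay^{2\gamma}\psi_0\in L^1$, we have $\psi_0-\kappa\delta_0\in\Og_s(\rho^s)$.
Together with \eqref{Aest} this gives
\[
\|\Wg_\rho(v\Ag v-\kappa\theta\,\delta_0\otimes\delta_0)\|_{\Bb(L^p)}\les\rho^s .
\]
If $d=0$, Lemma \ref{vectors} gives
$\|\Wg_\rho(b_{jk}\ph_j\otimes\ph_k)\|_{\Bb(L^p)}\les\rho^{-2}\cdot\rho^s\cdot\rho^2L(\rho)^2$.

If $d\ne0$ and $p<2$, replace in turn $\ph_j$ by $-d_j\cdot\nabla\delta_0$,
$\ph_k$ by $-d_k\cdot\nabla\delta_0$, and $b$ by $\lam^{-2}X$. By Lemma
\ref{vectors} and Proposition \ref{Minv}, each step changes
$\Wg_\rho(b_{jk}\ph_j\otimes\ph_k)$ by $O(\rho^s)$ in $\Bb(L^p)$. The sum over
$j,k$ becomes $\lam^{-2}\sum(d^TXd)_{kl}\,\pa_k\delta_0\otimes\pa_l\delta_0$. All
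the errors are summable over $\rho\le a$.
\end{proof}

In $L^\infty$, vanishing moments of the left factor give no gain. We use the
following pointwise description instead. Let $h_0=N_0\psi_0-\kappa N_0(x)$. By
Lemma \ref{multipole}, $h_0$ tends to $0$ at infinity, and it is bounded if
$\kappa=0$. Put
\[
\ell_{j,\rho}(f)=\sum_k\int_0^\infty b_{jk}(\lam)\la\ph_k(\lam),\Pi(\lam)f\ra
\beta_\rho(\lam)\lam\,d\lam .
\]

\begin{proposition}\label{infty}
For $f\in\mathcal S(\R^2)$,
\begin{equation}\label{point}
\Omega_\rho f=K^0(\kappa\theta\beta_\rho)f+h_0\cdot(\theta\beta_\rho)(|D|)f(0)
-\sum_{j=1}^nu_j\,\ell_{j,\rho}(f)+R_\rho f ,
\end{equation}
where $\|R_\rho f\|_\infty\les\|f\|_\infty$. If $d=0$, then
\[
\|R_\rho f\|_\infty\les\rho^\gamma\|f\|_\infty,\qquad
|\ell_{j,\rho}(f)|\les L(\rho)^2\|f\|_\infty .
\]
\end{proposition}

\begin{proof}
By \eqref{Aest} we may replace $v\Ag v$ by $\theta\psi_0\otimes\delta_0$ in
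Proposition \ref{Minv}. We have
\begin{align*}
G_0(\lam)\psi_0-\kappa\Gg_\lam-h_0&=\int(E(\lam,x-y)-E(\lam,x))\psi_0(y)dy,\\
G_0(\lam)\ph_j+u_j&=E(\lam)\psi_j-G_0(\lam)v\Ag\eta_j .
\end{align*}
The first expression is in $\Og(\rho^\gamma)$, uniformly in $x$, by Lemma
\ref{E}. The second is in $\Og(\rho)$, uniformly in $x$, by Lemma
\ref{vectors}. Indeed, \eqref{V} and \eqref{Gnorm} give
$|G_0(\lam)v\eta(x)|_\rho\les L(\rho)\|\eta\|_\rho$.

For each fixed $x$ apply the first estimate of Corollary \ref{rules} (1). Here
$b\in\Og(\rho^{-2})$ and $\ph_k\in\Og_2(\rho)$, and
$\ph_k\in\Og_2(\rho^2L(\rho)^2)$ if $d=0$. This gives all three bounds.
\end{proof}

\subsection{Positive results}

By \eqref{stat}, Theorem \ref{high} and Propositions \ref{model} (1) and
\ref{finitep}, $W_-$ is of weak type $(1,1)$ and is bounded in $L^p$ for
$1<p<2$. It is an isometry in $L^2$. If $d=0$, then $a^1=0$, and $W_-$ is
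bounded for $1<p<\infty$. If in addition $\kappa=0$, then $a^0=0$, and $W_-$ is
bounded in $L^1$.

Finally suppose that $d=0$, $\kappa=0$ and $u_1,\dots,u_n\in L^1$. Then
$\theta=1$, and the terms with $h_0$ in \eqref{point} add up to
$h_0\cdot\chi_{\le2a}(|D|)f(0)$. Therefore
\[
W_-f=W'f+\sum_{j}u_j\sum_{\rho\le a}\ell_{j,\rho}(f),\qquad
\|W'f\|_\infty\les\|f\|_\infty .
\]
The orthogonal projection $P_0$ onto $\ker H=\operatorname{span}\{u_j\}$ is
bounded in $L^\infty$, because $u_j\in L^1\cap L^\infty$. Since $P_0W_-=0$, we
get $W_-=(1-P_0)W'$. Hence $W_-$ is bounded in $L^\infty$.

\subsection{Negative results}

The following four lemmas complete the proof of Theorem \ref{main}.

\begin{lemma}
If $\kappa\ne0$ or $d\ne0$, then $W_-$ is unbounded in $L^1$.
\end{lemma}

\begin{proof}
Suppose that $W_-$ is bounded in $L^1$. By Theorem \ref{high} and Proposition
\ref{finitep}, $K^0(a^0)+\sum K^1_{kl}(a^1_{kl})$ is then $L^1$-bounded on
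$\Dg$. The first summand annihilates odd functions and the second annihilates
even functions, so each of them is bounded.

Composing with $(\chi_{>2^{-n}}\chi_{\le4a})(|D|)$, we see that the operators
with truncated symbols are bounded in $L^1$ uniformly in $n$. The norm of an
integral operator in $L^1$ is $\operatorname{ess\,sup}_y\int|k(x,y)|dx$. Also
\[
\max_{k,l}|c_{kl}|\les\int_{\Sb}\int_{\Sb}
\Big|\sum c_{kl}\,\omega_k\omega_l'\Big|\,d\omega\,d\omega'
\]
for all $2\times2$ matrices. By \eqref{kernels},
$\operatorname{ess\,sup}_s\int|k_\nu^{(n)}(r,s)|r\,dr$ is thus bounded in $n$,
for $a^0$ with $\nu=0$ and for every $a^1_{kl}$ with $\nu=1$. By \eqref{lower},
one of these symbols satisfies $\int_0^1|m|d\lam/\lam=\infty$. This contradicts
Proposition \ref{model} (2).
\end{proof}

\begin{lemma}
If $d\ne0$, then $W_-$ is unbounded in $L^p$ for $2<p\le\infty$.
\end{lemma}

\begin{proof}
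Choose a coordinate vector $e_l$ with $de_l\ne0$. Take a radial $h\in\Dg$,
$h\neq0$, with $\hat h\ge0$ supported in $1/2<|\xi|<2$. Put
$f_\rho(x)=(\pa_lh)(\rho x)$. Then
\[
\Pi(\lam)f_\rho(0)=0,\qquad
\nabla\Pi(\lam)f_\rho(0)=-\tfrac12\lam^2\rho^{-3}\hat h(\lam/\rho)e_l .
\]
At most three terms of \eqref{stat} act on $f_\rho$, and the first two terms of
\eqref{point} vanish. Thus $W_-f_\rho=\sum c_j(\rho)u_j+O(1)$ in $L^\infty$,
where $c_j(\rho)=\sum_{\rho'}\ell_{j,\rho'}(f_\rho)$. By Lemma \ref{vectors},
Proposition \ref{Minv} and Corollary \ref{rules} (1),
\[
c(\rho)=-\frac1{2\rho}\int_0^\infty X(\rho\lam)de_l\,\hat h(\lam)\lam\,d\lam
+O(\rho^{\gamma-1}).
\]
Multiplying by $\Gamma$ and using \eqref{GX}, we get
$|c(\rho)|\gtrsim(\rho|\log\rho|)^{-1}$. The $u_j$ are linearly independent on
a large disc, so $\|W_-f_\rho\|_p\gtrsim(\rho|\log\rho|)^{-1}$ as $\rho\to0$.
But $\|f_\rho\|_p=C\rho^{-2/p}$ and $2/p<1$.
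\end{proof}

\begin{lemma}
If $d=0$ and $\kappa\ne0$, then $W_-$ is unbounded in $L^\infty$.
\end{lemma}

\begin{proof}
If $W_-$ were bounded, the operators
\[
\sum_{2^{-n}\le\rho\le a}\Omega_\rho=(1-W_-)(\chi_{\le2a}\chi_{>2^{-n}})(|D|)
\]
would be bounded in $L^\infty$ uniformly for large $n$. Proposition \ref{infty}
would then give
\[
|K^0(a^0\chi_{>2^{-n}})f(x)|\le
\Big(C+C_n|h_0(x)|+C_n\sum_j|u_j(x)|\Big)\|f\|_\infty
\]
for $f\in\mathcal S$ and a.e.\ $x$, with $C$ independent of $n$. Since $h_0$
and the $u_j$ vanish at infinity,
$\liminf_{r\to\infty}\int|k_0^{(n)}(r,s)|s\,ds$ would be bounded in $n$. This
contradicts \eqref{lower} and Proposition \ref{model} (2).
\end{proof}

\begin{lemma}
If $d=0$ and some $u\in\ker H$ is not integrable, then $W_-$ is unbounded in
$L^\infty$.
\end{lemma}

\begin{proof}
We may take $u$ real. The form $Q$ of Lemma \ref{reso} is not zero, and
$u-Q(x)|x|^{-4}{\bf1}_{|x|>1}\in L^1$. The Fourier transform of
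${\rm p.v.}\,Q(x)|x|^{-4}$ is a nonzero multiple of $Q(\xi)|\xi|^{-2}$. Hence,
with $h$ as above, a suitable multiple $f$ of $Q(D)h$ satisfies
\[
\Pi(\lam)f(0)=0\ \text{ for all }\lam,\qquad f(0)=0,\qquad
\int Q(x)|x|^{-4}f(x)dx=1 .
\]
Fix an integer $N$ and put $f_\rho(x)=\sum_{k=1}^Nf(2^k\rho x)$. Since
$|f(x)|\les\min(|x|,|x|^{-1})$, we have $\|f_\rho\|_\infty\le C$ with $C$
independent of $N$ and $\rho$. By scaling and dominated convergence,
$\la u,f_\rho\ra\to N$ as $\rho\to0$.

By Proposition \ref{infty}, $W_-f_\rho=f_\rho+e_\rho+r_\rho$ for small $\rho$,
where
\[
e_\rho\in\ker H,\qquad\|e_\rho\|_2\le C_NL(\rho)^2,\qquad
\|r_\rho\|_\infty\le C_N\rho^\gamma .
\]
As $W_-$ is an isometry, $\|r_\rho\|_2\le C_N\rho^{-1}$. So
$\|r_\rho\|_p\to0$ for large finite $p$. Since $u\in L^{p/(p-1)}$, it follows
that $\la u,r_\rho\ra\to0$. Now $\la u,W_-f_\rho\ra=0$ gives
$\la u,e_\rho\ra\to-N$. All norms on $\ker H$ are equivalent, so
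$\liminf_{\rho\to0}\|W_-f_\rho\|_\infty\ge cN-C$ with $c>0$ independent of $N$.
As $N$ is arbitrary, the lemma follows.
\end{proof}

\section{The case of inverse square decay}

\begin{proof}[Proof of Proposition \ref{sharp}]
The function $u_\nu=\ax^{-\nu}$ satisfies $\Delta u_\nu=Vu_\nu$. If $u$ is a
solution which is $O(|x|^{-1})$, then $u/u_\nu$ tends to $0$ at infinity and
solves $\nabla\cdot(u_\nu^2\nabla(u/u_\nu))=0$. By the maximum principle $u=0$.

We have
\[
\|H^{1/2}\phi\|_2^2=\int u_\nu^2\,|\nabla(\phi/u_\nu)|^2dx,\qquad\phi\in H^1(\R^2),
\]
the right side being the quadratic form of $H$. Thus $H\ge0$, and $\ker H=\{0\}$
because $u_\nu\notin L^2$. Since $V=O(\ax^{-2})$, the Agmon--Kato--Kuroda
theorem (\cite{Ag,Ku}) shows that $W_\pm$ exist and are complete, and that $H$
has no positive eigenvalues and no singular continuous spectrum. Hence $W_\pm$
are unitary.

Suppose that $W_\pm$ is bounded in $L^p$ for some $2<p<\infty$. Applying the
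Gagliardo--Nirenberg inequality to $W_\pm^\ast\phi$ gives
\[
\|\phi\|_p\les\|W_\pm^\ast\phi\|_p\les
\|\phi\|_2^{2/p}\,\|H^{1/2}\phi\|_2^{1-2/p}.
\]
Take $\phi=u_\nu\chi_{\le R}(|x|)$ with large $R$. Then $\|\phi\|_p\gtrsim1$,
$\|\phi\|_2\les R^{1-\nu}$ and $\|H^{1/2}\phi\|_2\les R^{-\nu}$. So
$1\les R^{2/p-\nu}$, which forces $p\le2/\nu$.
\end{proof}

\end{document}
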